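\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Og}{\Omega}
\newcommand{\og}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Ld}{\Lambda}
\newcommand{\ld}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\da}{\delta}
\newcommand{\va}{\varepsilon}
\newcommand{\vi}{\varphi}
\newcommand{\tr}{\triangle}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Direct and inverse theorems on $C^2$-domains]{A short proof of the direct and inverse theorems of polynomial approximation on $C^2$-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
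\subjclass[2020]{41A10, 41A17, 41A27, 41A63}
\keywords{$C^2$-domains, modulus of smoothness, Jackson inequality, inverse theorem, polynomial partition of unity, tangential Bernstein inequality}

\begin{abstract}
Dai and Prymak characterized the rate of best polynomial approximation in $L^p$ on a compact connected $C^2$-domain by a modulus of smoothness built from coordinate and tangential differences. We give a short proof of their Jackson inequality ($0<p\le\infty$) and of their inverse inequality ($1\le p\le\infty$). It uses only classical facts of approximation in one variable. For the Jackson inequality, we construct a localized polynomial partition of unity on the whole domain at once, by a telescoping product of peak polynomials of decreasing degrees. For the inverse inequality, we move a boundary patch by a two-parameter family of volume preserving maps and then let the parameters be complex.
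\end{abstract}

\maketitle

\section{Introduction}

Algebraic polynomials resolve finer detail near the boundary of a domain than in its interior, and a modulus of smoothness can describe their rate of approximation only if it reflects this. On an interval, the moduli of Ditzian and Totik \cite{DT} do so. In several variables, Ivanov \cite{Iv} announced results for planar domains with piecewise $C^2$ boundary, and Totik treated polytopes \cite{To14} and, in the uniform norm, algebraic domains \cite{To20}. For general $C^2$-domains, direct and inverse theorems in $L^p$ were proved by Dai and Prymak \cite{DP19}. Their proof was later divided among the papers \cite{DPW,DPB,DP22}, and it is the only one known to us. Our aim is to give a simpler one.

Let us first describe the proof in \cite{DP19}. For the Jackson inequality, the boundary is covered by graph domains. On each of them, local approximants are supplied by a directional Whitney inequality and are combined by a polynomial partition of unity, based on ideas of Dzyadyk and Konovalov \cite{DK}. The resulting polynomials are then glued along a chain of overlapping subdomains. The inverse inequality is obtained through a comparison with Ivanov's moduli and a tangential Bernstein inequality. The latter is proved first in the plane, by a singular change of variables and a Bernstein inequality with doubling weights; the same method is used in \cite{DKP}. Higher derivatives require the Fa\`a di Bruno formula and an induction, and higher dimensions require Kemperman's identity.

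Two observations remove most of this work.

The first is that an exact partition of unity can be made from any family of peak polynomials. A normalized sum $S$ of peaks only satisfies $c\le S\le1$. But if $S_k$ is such a sum of degree about $n/k^2$, then
\[
1=S_1+(1-S_1)S_2+(1-S_1)(1-S_2)S_3+\cdots .
\]
The total degree is $O(n)$, and the geometric decay of the products outweighs the poorer localization of the later terms. A defining function of the domain gives peak polynomials by one formula, so no gluing is needed.

The second is that a map $(x,y)\mapsto(x+h,y+\chi(x))$ preserves volume. Hence one can slide all the points of a boundary patch simultaneously along parabolas inside the domain, without increasing the $L^p$-norm of a polynomial. Complex values of the parameters straighten the parabolas into tangent lines. This gives the tangential estimate in all orders and dimensions at once.

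Several ingredients are borrowed. The scheme of the direct theorem (local approximants, chains of cells, a partition of unity), the quadratic majorant of the boundary, the inner parabolas, and the parallelepipeds with averaged tangential edges all come from \cite{DP19}, and in part from \cite{DK}. Our metric is a variant of Ivanov's, and the lifting behind it imitates the usual passage from a ball to a sphere. The telescoping identity is familiar from the construction of smooth partitions of unity. Deducing $L^p$ inequalities from uniform ones by applying linear functionals is an old device; see Stein \cite{St}. We have not seen the two observations above used before.

\section{Moduli of smoothness and main results}

\subsection{Preliminaries}

Throughout, $\Og\subset\R^{d+1}$ is the closure of a bounded connected open set with $C^2$ boundary $\Ga=\partial\Og$. Points are often written as $\xi=(x,y)$ with $x\in\R^d$ and $y\in\R$, and $e_1,\dots,e_{d+1}$ is the standard basis. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_p$ for the (quasi-)norm of $L^p(\Og)$, where $L^\infty$ stands for the space of continuous functions. Let $\Pi_n$ be the space of polynomials of total degree at most $n$, and put
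\[
E_n(f)_{L^p(S)}:=\inf_{q\in\Pi_n}\|f-q\|_{L^p(S)},\qquad E_n(f)_p:=E_n(f)_{L^p(\Og)}.
\]
We fix $r\in\N$ and set
\[
m:=(d+1)(r-1),\qquad \tr^r_vf(\xi):=\sum_{i=0}^r(-1)^{r-i}\binom rif(\xi+iv).
\]
The symbol $\tr_v^r(f,S,\xi)$ means $\tr^r_vf(\xi)$ if the segment $[\xi,\xi+rv]$ lies in $S$, and $0$ otherwise.

We shall use three classical facts in one variable.

\smallskip
\noindent\textbf{(A)} \emph{Let $0<p\le\infty$, $\mu>0$, and let $J$ be an interval with $1\le|J|\le K$. Then for $f\in L^p(J)$,}
\[
E_{r-1}(f)_{L^p(J)}^p\le C(r,p,\mu,K)\int_0^\mu\|\tr_h^r(f,J,\cdot)\|^p_{L^p(J)}\,dh,
\]
\emph{with a supremum over $h$ if $p=\infty$.} This is Whitney's theorem, combined with the inequality $\og_r(f,\ld t)_p\le C_\ld\,\og_r(f,t)_p$ and the equivalence of the ordinary and averaged moduli; see \cite[Ch.~2, 6 and 12]{DL}.

\smallskip
\noindent\textbf{(B)} \emph{If $1\le p\le\infty$ and $P$ has degree at most $k$, then, in the norm of $L^p[-1,1]$,}
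\[
\|(1-x^2)^{r/2}P^{(r)}\|\le C(r,p)k^r\|P\|,\qquad \|P^{(r)}\|\le C(r,p)k^{2r}\|P\|.
\]
These are the Bernstein and Markov inequalities; see \cite[Ch.~8]{DT} and \cite{HST}.

\smallskip
\noindent\textbf{(C)} \emph{If a complex polynomial $P$ of degree at most $k$ satisfies $|P|\le1$ on $[-1,1]$, then for all $z\in\mathbb C$,}
\[
|P(z)|\le\bigl(|z|+\sqrt{|z|^2+1}\bigr)^k\le e^{k|z|}.
\]
This is Bernstein's lemma \cite[Ch.~4]{DL}.

\subsection{The moduli of Dai and Prymak}

A set $G\subset\Og$ is a \emph{domain of special type attached to $\Ga$} if the following holds after a translation and a signed permutation of the coordinates. There are $b>0$, $L\ge1$ and $g\in C^2(\R^d)$ such that $G=G(1)$, where
\[
G(\ld):=\{(x,y):\ x\in(-\ld b,\ld b)^d,\ 0\le\da(x,y)<\ld Lb\},\qquad \da(x,y):=g(x)-y.
\]
Moreover, the set
\[
G^*:=\Bigl\{(x,y):\ x\in(-2b,2b)^d,\ \min_{[-2b,2b]^d}g-4Lb<y\le g(x)\Bigr\}
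\]
is the intersection of $\Og$ with an open rectangular box, and $\overline{G^*}\cap\Ga$ is the graph of $g$ over $[-2b,2b]^d$. We always study $G$ in these coordinates, and we denote by $\partial'G$ the graph of $g$ over $(-b,b)^d$. By the implicit function theorem and compactness, finitely many such domains cover $\Ga$. Fix any such cover $G_1,\dots,G_{m_0}$ and any number $A_0>0$.

Let $0<t\le1$. For $\xi\in\Og$, put $\vi_j(\xi):=\sqrt{l_1l_2}$, where $l_1,l_2\ge0$ are the largest numbers with $[\xi-l_1e_j,\xi+l_2e_j]\subset\Og$. The coordinate part of the modulus is
\[
\og^r_{\Og,\vi}(f,t)_p:=\max_{1\le j\le d+1}\ \sup_{|h|\le t}\bigl\|\tr^r_{h\vi_j(\cdot)e_j}(f,\Og,\cdot)\bigr\|_p .
\]
For a domain $G$ of the cover, put
\begin{gather*}
\bv_j(u):=e_j+\partial_jg(u)e_{d+1},\qquad I_x(tb):=\{u\in(-b,b)^d:\ \|u-x\|\le tb\},\\
G^t:=\{\xi\in G:\ \dist(\xi,\partial'G)\ge A_0t^2\}.
\end{gather*}
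The tangential modulus on $G$ is
\[
\widetilde\og^r_G(f,t)_p:=\sup_{\substack{0<s\le t\\1\le j\le d}}\Bigl(\int_{G^t}\frac1{(tb)^d}\int_{I_x(tb)}\bigl|\tr^r_{s\bv_j(u)}(f,\Og,(x,y))\bigr|^p\,du\,dx\,dy\Bigr)^{1/p},
\]
with the usual change for $p=\infty$. Finally,
\[
\og^r_\Og(f,t)_p:=\og^r_{\Og,\vi}(f,t)_p+\sum_{i=1}^{m_0}\widetilde\og^r_{G_i}(f,t)_p .
\]
The positive constants $C,c$ below may depend on $\Og$, the cover, $A_0$, $r$ and $p$. We write $X\sim Y$ if $cY\le X\le CY$.

\subsection{Summary of main results}

We shall prove the two main theorems of \cite{DP19}.

\begin{thm}\label{jackson}
If $0<p\le\infty$, $f\in L^p(\Og)$ and $n\in\N$, then
\[
E_{\max\{n,m\}}(f)_p\le C\og^r_\Og(f,1/n)_p .
\]
\end{thm}

\begin{thm}\label{inverse}
If $1\le p\le\infty$, $f\in L^p(\Og)$ and $n\in\N$, then
\[
\og^r_\Og(f,1/n)_p\le\frac C{n^r}\sum_{j=0}^n(j+1)^{r-1}E_j(f)_p .
\]
\end{thm}

\begin{rem}
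In \cite{DP19,DP22} the Jackson inequality is stated with $E_n(f)_p$ on the left for all $n$. For $n<m$ that form can fail. Every polynomial of degree $r-1$ has modulus zero. So does $(x_1\cdots x_{d+1})^{r-1}$, which has degree $m$, if $A_0$ is so large that the sets $G_i^{1/n}$ are empty.

Polynomials of modulus zero are the only obstruction. Indeed, fix $n<m$ and suppose that the space $Z:=\{q\in\Pi_m:\og^r_\Og(q,1/n)_p=0\}$ lies in $\Pi_n$. Since the modulus is a quasi-norm on the finite-dimensional space $\Pi_m/Z$, we have $E_n(q)_p\le C\og^r_\Og(q,1/n)_p$ on $\Pi_m$. Take for $q$ a best approximant to $f$ from $\Pi_m$. Then \eqref{bounded} below and Theorem~\ref{jackson} give
\[
E_n(f)_p\le C\|f-q\|_p+C\og^r_\Og(f,1/n)_p\le C\og^r_\Og(f,1/n)_p .
\]
\end{rem}

The paper is organized as follows. Section~\ref{sec:geom} contains two geometric lemmas. Section~\ref{sec:whitney} bounds the errors of local approximation by the modulus, and Section~\ref{sec:unity} constructs the partition of unity. Theorem~\ref{jackson} is proved in Section~\ref{sec:direct}. Sections~\ref{sec:bern} and~\ref{sec:inv}, which are independent of Sections~\ref{sec:geom}--\ref{sec:direct}, prove Theorem~\ref{inverse}. The further results of \cite{DP19} on Ivanov's moduli, discretization and cubature are not needed and are not treated here.

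\section{Geometric lemmas}\label{sec:geom}

Fix a defining function $\Phi\in C^2(\R^{d+1})$, that is, a function which is positive on $\Og\setminus\Ga$, negative outside $\Og$, and has $\nabla\Phi\ne0$ on $\Ga$. It is obtained by patching local defining functions with smooth cutoffs, and we may take it constant outside a large ball. Thus, for some $M$,
\begin{equation}\label{taylor}
|\Phi(\xi+v)-\Phi(\xi)-\nabla\Phi(\xi)\cdot v|\le M\|v\|^2,\qquad \xi,v\in\R^{d+1}.
\end{equation}
For $\xi,\eta\in\Og$, let $\rho(\xi,\eta)$ be the Euclidean distance in $\R^{d+2}$ between $(\xi,\sqrt{\Phi(\xi)})$ and $(\eta,\sqrt{\Phi(\eta)})$, and let
\[
U(\xi,t):=\{\eta\in\Og:\ \rho(\xi,\eta)\le t\}.
\]
A set $\Ld\subset\Og$ is \emph{$\tau$-separated} if its points are at mutual $\rho$-distance at least $\tau$. For such a set, comparison of volumes in $\R^{d+2}$ gives
\begin{equation}\label{count}
\#\bigl(\Ld\cap U(\xi,\ld\tau)\bigr)\le(2\ld+1)^{d+2},\qquad \sum_{\al\in\Ld}\Bigl(1+\frac{\rho(\xi,\al)}\tau\Bigr)^{-d-3}\le C .
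\end{equation}
We shall also use two elementary implications, valid for $w,z\ge0$ and $a,t>0$:
\begin{equation}\label{roots}
\begin{aligned}
|w-z|\le at\ &\Longrightarrow\ |w^2-z^2|\le(2a+a^2)\,t(z+t),\\
|w^2-z^2|\le at(z+t)\ &\Longrightarrow\ |w-z|\le(a+\sqrt a)\,t .
\end{aligned}
\end{equation}

The sets $G_i(\ld)$, $\ld\le1$, are relatively open in $\Og$. By compactness, the sets $G_i(\ld_0)$ cover $\Ga$ for some $\ld_0<1$. Hence there is $\kappa>0$ such that each $\al\in\Og$ is of at least one of two types:
\begin{itemize}
\item[(I)] $\dist(\al,\Ga)\ge2\kappa$;
\item[(II)] $\al\in G(\ld_0)$ for a domain $G$ of the cover, and $U(\al,\kappa)\subset G$.
\end{itemize}
At distance at least $\kappa$ from $\Ga$ the function $\sqrt\Phi$ is Lipschitz, so there $\rho$ is equivalent to the Euclidean metric.

\begin{lem}\label{metric}
{\rm(i)} If $\xi=(x,y)$ and $\xi'=(x',y')$ lie in a domain $G$ of the cover, then
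\[
\rho(\xi,\xi')\sim\|x-x'\|+\bigl|\sqrt{\da(\xi)}-\sqrt{\da(\xi')}\bigr| .
\]
{\rm(ii)} Any two points $\al,\beta\in\Og$ lie in a connected subset of $U(\al,C\rho(\al,\beta))$.
\end{lem}

\begin{proof}
(i) On $\overline G$ we have $\Phi=\da\,\Theta$, where
\[
\Theta(x,y):=-\int_0^1\partial_{d+1}\Phi\bigl(x,y+s\da(x,y)\bigr)\,ds
\]
is a $C^1$ function. It is positive where $\da>0$. Where $\da=0$ it is nonzero, because $\nabla\Phi$ is normal to the graph of $g$. So $\Theta>0$ on $\overline G$, and $\Theta^{\pm1/2}$ are Lipschitz there. Consequently, each of the numbers $|\sqrt{\Phi(\xi)}-\sqrt{\Phi(\xi')}|$ and $|\sqrt{\da(\xi)}-\sqrt{\da(\xi')}|$ is at most $C$ times the other plus $C\|\xi-\xi'\|$. It remains to note that $y=g(x)-\da$ is a Lipschitz function of $(x,\sqrt\da)$.

(ii) If $\rho(\al,\beta)\ge\kappa$, take $\Og$ itself. Otherwise, take the segment $[\al,\beta]$ if $\al$ is of type (I). If $\al$ is of type (II), take the curve which is a segment in the coordinates $(x,\sqrt\da)$, in which $G$ is convex, and apply (i).
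\end{proof}

\begin{lem}\label{growth}
Let $0<p\le\infty$ and $s_0:=2m+2(d+1)/p$. For $q\in\Pi_m$, $\al\in\Og$, $0<\tau\le1$ and $\ld\ge1$,
\[
\|q\|_{L^p(U(\al,\ld\tau))}\le C\ld^{s_0}\|q\|_{L^p(U(\al,\tau))}.
\]
\end{lem}

\begin{proof}
Put $z:=\sqrt{\Phi(\al)}$, $\bn:=\nabla\Phi(\al)$ and $H:=\tau(z+\tau)$, and consider the ellipsoid
\[
\cE:=\{v:\ \|v\|^2/\tau^2+(\bn\cdot v)^2/H^2\le1\}.
\]
If $\al+v\in U(\al,\ld\tau)$, then $\|v\|\le\ld\tau$, and $|\bn\cdot v|\le C\ld^2H$ by \eqref{taylor} and \eqref{roots}. Hence $U(\al,\ld\tau)\subset\al+C\ld^2\cE$.

Now let $\xi$ belong to $\cE':=\al+a\tau^2\bn+a^2\cE$, where $0<a<1$. Then $\|\xi-\al\|\le Ca\tau$, and \eqref{taylor} gives
\[
\Phi(\xi)=z^2+a\tau^2\|\bn\|^2+O(a^2H).
\]
Since $z^2+\|\bn\|^2\ge c$, the first two terms add up to at least $ca(z^2+\tau^2)$, while $H\le2(z^2+\tau^2)$. So for a small constant $a$ we have $\Phi(\xi)>0$, that is, $\xi\in\Og$. Moreover, $\rho(\al,\xi)\le C\sqrt a\,\tau\le\tau$ by \eqref{roots}.

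Thus $\cE'\subset U(\al,\tau)$, and the dilation of $\cE'$ about its center by a factor $C\ld^2$ contains $U(\al,\ld\tau)$. After an affine change of variables, it suffices to know that
\[
\|q\|_{L^p(\mu B)}\le C\mu^{m+(d+1)/p}\|q\|_{L^p(B)},\qquad\mu\ge1,
\]
for the unit ball $B$. This holds because the coefficients of $q$ are bounded by $C\|q\|_{L^p(B)}$.
\end{proof}

\section{Whitney type inequalities}\label{sec:whitney}

The goal of this section is the following estimate. It is the only step of the direct theorem in which the definition of the modulus matters.

\begin{thm}\label{local}
Let $0<p\le\infty$. There is $\va\in(0,1)$ such that for $0<t\le1$, every $\va t$-separated set $\Ld\subset\Og$ and every $f\in L^p(\Og)$,
\[
\Bigl(\sum_{\al\in\Ld}E_m(f)^p_{L^p(U(\al,3\va t))}\Bigr)^{1/p}\le C\og^r_\Og(f,t)_p .
\]
\end{thm}

We write the formulas for $p<\infty$. For $p=\infty$, drop the exponent $p$ and replace sums, integrals and averages by (essential) suprema. Given $\mu\in(0,1]$, a set $S$ and a vector $v$, put
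\[
D(S,v):=\int_0^\mu\|\tr^r_{hv}(f,S,\cdot)\|_{L^p(S)}^p\,dh .
\]
We need one lemma. For $V=R$ it is essentially in \cite{Di}; for more general results see \cite{DPW}.

\begin{lem}\label{column}
Let $R=\{\xi_0+\sum_js_ja_j:\ 0\le s_j\le1\}$ be a parallelepiped with linearly independent edges $a_1,\dots,a_{d+1}$. Let $R_K$ be obtained from it by allowing $|s_{d+1}|\le K$. Suppose that $V$ is compact, $R\subset V\subset R_K$, and each line parallel to $a_{d+1}$ meets $V$ in a connected set. Then
\[
E_m(f)^p_{L^p(V)}\le C(d,r,p,\mu,K)\Bigl(\sum_{j=1}^dD(R,a_j)+D(V,a_{d+1})\Bigr).
\]
\end{lem}

\begin{proof}
By affine invariance, we may take $R=[0,1]^{d+1}$ and $a_j=e_j$. For a function $f$ of one variable, let $\cL f$ be its Lagrange interpolant at nodes $z_i\in[\frac{2i-1}{2r},\frac ir]$, $1\le i\le r$. Let $\mathbb E$ denote the average over all choices of nodes. The nodes are separated, so $|\cL f|\le C\max_i|f(z_i)|$ on $[-K,K]$. Hence, if $J$ is an interval with $[0,1]\subset J\subset[-K,K]$, then
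\begin{equation}\label{lagr}
\mathbb E\|\cL f\|^p_{L^p(J)}\le C\|f\|^p_{L^p[0,1]},\qquad \mathbb E\|f-\cL f\|_{L^p(J)}^p\le CE_{r-1}(f)^p_{L^p(J)}.
\end{equation}
The second estimate follows from the first, since $\cL$ reproduces polynomials of degree less than $r$.

Now let $\cL_j$ act in the $j$-th variable, with nodes chosen independently for different $j$. Then $q:=\cL_{d+1}\cdots\cL_1f\in\Pi_m$, and
\[
f-q=(f-\cL_{d+1}f)+\sum_{j=1}^d\cL_{d+1}\cdots\cL_{j+1}(f-\cL_jf).
\]
By Fubini's theorem and the first estimate in \eqref{lagr},
\[
\mathbb E\|f-q\|^p_{L^p(V)}\le C\,\mathbb E\|f-\cL_{d+1}f\|^p_{L^p(V)}+C\sum_{j=1}^d\mathbb E\|f-\cL_jf\|^p_{L^p(R)}.
\]
To finish, apply the second estimate in \eqref{lagr} and (A) on the lines parallel to the axes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Define
\begin{align*}
F(\xi):={}&\sum_{j=1}^{d+1}\frac1t\int_{-t}^t\bigl|\tr^r_{s\vi_j(\xi)e_j}(f,\Og,\xi)\bigr|^p\,ds\\
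&+\sum_G\mathbf 1_{G^t}(\xi)\sum_{j=1}^d\frac1{t(tb)^d}\int_0^t\int_{I_x(tb)}\bigl|\tr^r_{s\bv_j(u)}(f,\Og,\xi)\bigr|^p\,du\,ds,
\end{align*}
where $G$ runs over the cover and each term is written in its own coordinates. By Fubini's theorem, $\int_\Og F\le C\og^r_\Og(f,t)_p^p$. By \eqref{count}, the balls $U(\al,Ct)$, $\al\in\Ld$, have bounded overlap. So it suffices to find, for each $\al\in\Og$, a set $V$ with
\begin{equation}\label{goal}
U(\al,3\va t)\subset V\subset U(\al,Ct),\qquad E_m(f)^p_{L^p(V)}\le C\int_VF .
\end{equation}

We make two remarks first. Let $S\subset\Og$ and $H>0$, and suppose that
\begin{equation}\label{steps}
h\le t\vi_j(\xi)\le CH\quad\text{whenever}\quad 0<h\le\mu H\ \text{ and }\ [\xi,\xi+rhe_j]\subset S .
\end{equation}
Then the substitution $h=s\vi_j(\xi)$, made for each fixed $\xi$, shows that
\begin{equation}\label{subst}
D(S,He_j)=\frac1H\int_S\int_0^{\mu H}|\tr^r_{he_j}(f,S,\xi)|^p\,dh\,d\xi\le C\int_SF .
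\end{equation}
Next, for a domain $G$ of the cover put $y_*:=\min_{[-b,b]^d}g-2Lb$ and
\[
V_G:=\{(x,y):\ x\in[-b,b]^d,\ y_*\le y\le g(x)\},
\]
so that $G\subset V_G\subset G^*$. On $V_G$, the lengths in the definition of $\vi_{d+1}$ satisfy $l_2=\da$ and $2Lb\le l_1\le\diam\Og$. Thus
\begin{equation}\label{phi}
\vi_{d+1}\sim\sqrt\da\quad\text{on }V_G .
\end{equation}

We now prove \eqref{goal}. Below we choose a large constant $N$, then a small constant $t_0$, and finally small constants $\mu$ and $\va\le\kappa/3$.

\smallskip
\emph{Case 1: $\al$ is of type} (I). Let $V=R$ be the cube with center $\al$, diameter $\kappa t$, and edges parallel to the axes. On it, $\kappa\le\vi_j\le\diam\Og$ for all $j$. So \eqref{steps} holds with $H$ equal to the side length, and \eqref{goal} follows from Lemma~\ref{column} and \eqref{subst}.

\smallskip
\emph{Case 2: $\al=(x_0,y_0)$ is of type} (II) \emph{and $t\le t_0$.} Put $z:=\sqrt{\da(\al)}$ and $H:=t(z+t)$. Let $I\subset\R^d$ be the cube with center $x_0$, diameter $tb$, and edges parallel to the axes. Define
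\[
V:=\{(x,y):\ x\in I,\ \da\ge0,\ |\da-z^2|\le3NH\}.
\]
Since $\al\in G(\ld_0)$, we have $V\subset G$ if $t_0$ is small. The inclusions in \eqref{goal} then follow from Lemma~\ref{metric}(i) and \eqref{roots}.

For $u\in I$, put $\da_u(x,y):=g(u)+\nabla g(u)\cdot(x-u)-y$ and
\[
R_u:=\{(x,y):\ x\in I,\ NH\le\da_u-z^2\le2NH\}.
\]
This is a parallelepiped with edges $a_j=tb\,d^{-1/2}\bv_j(u)$, $j\le d$, and $a_{d+1}=NHe_{d+1}$. For $x\in I$ and large $N$ we have $|\da_u-\da|\le Ct^2\le NH/2$. Hence $R_u\subset V$, and $\da\ge Nt^2/2$ on $R_u$. Since $\da$ is Lipschitz and vanishes on $\partial'G$, we also have $R_u\subset G^t$ for large $N$.

Lemma~\ref{column} applies to $R_u$ and $V$ with $K=6$. We average its conclusion over $u\in I$. Since $I\subset I_x(tb)$ for all $x\in I$, we get, provided that $\mu b\le1$,
\[
\frac1{|I|}\int_ID\bigl(R_u,tb\,d^{-1/2}\bv_j(u)\bigr)\,du\le C\int_VF,\qquad j\le d .
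\]

To bound the remaining term $D(V,NHe_{d+1})$, we check \eqref{steps} with $NH$ in place of $H$. On $V$ we have $|\sqrt\da-z|\le Ct$ by \eqref{roots}, so that
\[
t\sqrt\da\le CH,\qquad H\le Ct\max\{\sqrt\da,t\}.
\]
If $0<h\le\mu NH$ and $[\xi,\xi+rhe_{d+1}]\subset V$, then $h\le\da(\xi)$. Therefore
\[
h\le\min\bigl\{\da(\xi),\ C\mu t\max\{\sqrt{\da(\xi)},t\}\bigr\}\le C\sqrt\mu\;t\sqrt{\da(\xi)} .
\]
By \eqref{phi}, this gives \eqref{steps} for small $\mu$.

\smallskip
\emph{Case 3: $\al$ is of type} (II) \emph{and $t>t_0$.} Take $V:=V_G$ and $R:=[-b,b]^d\times[y_*,y_*+Lb]$. The inclusions in \eqref{goal} are clear. The box $R$ is at a positive distance from $\Ga$, so $\vi_j\sim1$ on it, and \eqref{steps} holds on $R$ for $j\le d$ and small $\mu$. It also holds on $V$ for $j=d+1$, by \eqref{phi}, because there $h\le\min\{\da(\xi),\mu Lb\}\le C\sqrt{\mu\da(\xi)}$. Lemma~\ref{column} and \eqref{subst} complete the proof.
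\end{proof}

\section{Polynomial partitions of the unity}\label{sec:unity}

In this section $\sigma\ge d+3$ is an integer, on which the constants may also depend.

\begin{thm}\label{unity}
Let $\nu\in\N$, and let $\Ld\subset\Og$ be a finite set such that the balls $U(\al,1/\nu)$, $\al\in\Ld$, cover $\Og$. Then there are polynomials $\psi_\al$ of degree at most $4\sigma(\nu-1)$ such that, for $\xi\in\Og$,
\[
\sum_{\al\in\Ld}\psi_\al(\xi)=1,\qquad 0\le\psi_\al(\xi)\le C\bigl(1+\nu\rho(\al,\xi)\bigr)^{-\sigma}.
\]
\end{thm}

The proof uses the following peak polynomials.

\begin{lem}\label{peak}
For $\al\in\Og$ and $\nu\in\N$ there is a polynomial $Q_{\al,\nu}$ of degree at most $2\sigma(\nu-1)$ such that $Q_{\al,\nu}\ge c$ on $U(\al,2/\nu)$ and
\[
0\le Q_{\al,\nu}(\xi)\le C\bigl(1+\nu\rho(\al,\xi)\bigr)^{-\sigma},\qquad\xi\in\Og .
\]
\end{lem}

\begin{proof}
The Jackson type kernel
\[
J(w^2):=\Bigl(\frac{\sin(\nu\arcsin w)}{\nu w}\Bigr)^{2\sigma},\qquad0\le w\le1,
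\]
is a polynomial of degree $\sigma(\nu-1)$ in $w^2$. It satisfies $0\le J(w^2)\le C(1+\nu w)^{-\sigma}$, and $J(w^2)\ge(2/\pi)^{2\sigma}$ for $w\le1/\nu$.

Consider the quadratic polynomial
\[
\Psi(\xi):=\Phi(\al)+\nabla\Phi(\al)\cdot(\xi-\al)+M\|\xi-\al\|^2 .
\]
By \eqref{taylor}, on $\Og$ we have $\Psi\ge\Phi\ge0$ and $\sqrt\Psi-\sqrt\Phi\le\sqrt{2M}\,\|\xi-\al\|$. Hence the functions
\[
\rho_\pm(\xi):=\Bigl(\|\xi-\al\|^2+\bigl(\sqrt{\Psi(\xi)}\pm\sqrt{\Phi(\al)}\bigr)^2\Bigr)^{1/2}
\]
satisfy $\rho_+\ge\rho_-\sim\rho(\al,\cdot)$ on $\Og$. Choose a constant $W$ such that $\rho_+\le W$ and $2\rho_-\le W\rho(\al,\cdot)$, and put
\[
Q_{\al,\nu}:=J(\rho_-^2/W^2)+J(\rho_+^2/W^2).
\]
The odd powers of $\sqrt\Psi$ cancel, so this is a polynomial in $\xi$ of degree at most $2\sigma(\nu-1)$. The required bounds follow from those for $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unity}]
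For $k\in\N$ put $\nu_k:=\lceil\nu/k^2\rceil$. Then $\nu/k^2\le\nu_k\le\nu$ and $\nu_k-1\le(\nu-1)/k^2$. Let $\Ld_k$ be a maximal $1/\nu_k$-separated subset of $\Ld$. The balls $U(\al,2/\nu_k)$, $\al\in\Ld_k$, cover $\Og$. By Lemma~\ref{peak} and \eqref{count}, there are constants $c_1>0$ and $c_2\in(0,1)$, independent of $k$ and $\nu$, such that
\[
S_k:=c_1\sum_{\al\in\Ld_k}Q_{\al,\nu_k}\quad\text{satisfies}\quad c_2\le S_k\le1\ \text{ on }\Og .
\]
Define
\[
Z_k:=\prod_{l<k}(1-S_l),\qquad\psi_\al:=c_1\sum_{k:\ \al\in\Ld_k}Q_{\al,\nu_k}Z_k .
\]
On $\Og$ we have $0\le Z_k\le(1-c_2)^{k-1}$, so the series converges uniformly there. Each of its terms has degree at most $2\sigma\sum_l(\nu_l-1)\le4\sigma(\nu-1)$, and hence so does $\psi_\al$. Next,
\[
\sum_{\al\in\Ld}\psi_\al=\sum_{k\ge1}S_kZ_k=\sum_{k\ge1}(Z_k-Z_{k+1})=1 .
\]
Finally, $1+\nu_k\rho\ge k^{-2}(1+\nu\rho)$, and therefore
\[
0\le\psi_\al(\xi)\le C\bigl(1+\nu\rho(\al,\xi)\bigr)^{-\sigma}\sum_{k\ge1}k^{2\sigma}(1-c_2)^{k-1}.\qedhere
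\]
\end{proof}

\section{The direct Jackson theorem}\label{sec:direct}

Let $\theta:=\min\{p,1\}$, so that $\|\cdot\|_p^\theta$ is subadditive. Put $\tau:=\va/n$, with $\va$ from Theorem~\ref{local}, and let $\Ld$ be a maximal $\tau$-separated subset of $\Og$. The balls $U_\al:=U(\al,\tau)$, $\al\in\Ld$, cover $\Og$. For $\al\in\Ld$, let $q_\al\in\Pi_m$ be a best approximant to $f$ in $L^p(U(\al,3\tau))$, and let $w_\al$ be its error. For $\al,\beta\in\Ld$, put
\[
\ld_{\al\beta}:=1+\frac{\rho(\al,\beta)}\tau,\qquad w^*_\beta:=\max_{\gamma\in\Ld}\ld_{\beta\gamma}^{-(d+3)/p}\,w_\gamma .
\]
Bounding the maximum by a sum if $p<\infty$, we obtain from \eqref{count} and Theorem~\ref{local} that
\begin{equation}\label{wstar}
\|w^*\|_{\ell^p(\Ld)}\le C\|w\|_{\ell^p(\Ld)}\le C\og^r_\Og(f,1/n)_p .
\end{equation}

\begin{lem}\label{chain}
There is $s_1=s_1(d,r,p)>0$ such that
\[
\|f-q_\al\|_{L^p(U_\beta)}\le C\ld_{\al\beta}^{s_1}w^*_\beta,\qquad\al,\beta\in\Ld .
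\]
\end{lem}

\begin{proof}
Write $\ld=\ld_{\al\beta}$. By Lemma~\ref{metric}(ii), the points $\al$ and $\beta$ lie in a connected subset of $U(\beta,C\ld\tau)$. It is covered by the finitely many closed sets $U_\gamma$ that meet it. Hence there are distinct points $\beta=\gamma_0,\gamma_1,\dots,\gamma_l=\al$ of $\Ld\cap U(\beta,C\ld\tau)$ with $U_{\gamma_i}\cap U_{\gamma_{i+1}}\ne\emptyset$. By \eqref{count}, $l\le C\ld^{d+2}$.

We have $U_\beta\subset U(\gamma_i,C\ld\tau)$ and $U_{\gamma_i}\subset U(\gamma_{i+1},3\tau)$. So Lemma~\ref{growth} gives
\begin{align*}
\|q_{\gamma_i}-q_{\gamma_{i+1}}\|_{L^p(U_\beta)}&\le C\ld^{s_0}\|q_{\gamma_i}-q_{\gamma_{i+1}}\|_{L^p(U_{\gamma_i})}\\
&\le C\ld^{s_0}(w_{\gamma_i}+w_{\gamma_{i+1}})\le C\ld^{s_0+(d+3)/p}\,w^*_\beta .
\end{align*}
Since $f-q_\al=(f-q_\beta)+\sum_{i<l}(q_{\gamma_i}-q_{\gamma_{i+1}})$, the lemma holds with $s_1=s_0+(d+3)/p+(d+2)/\theta$.
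\end{proof}

\begin{proof}[Proof of Theorem~\ref{jackson}]
Fix an integer $\sigma\ge s_1+(d+3)/\theta$, and let
\[
\nu:=1+\Bigl\lfloor\frac{\max\{n,m\}-m}{4\sigma}\Bigr\rfloor .
\]
Then $cn\le\nu\le n$. In particular $\tau\le1/\nu$, so Theorem~\ref{unity} applies to $\Ld$. The polynomial
\[
P:=\sum_{\al\in\Ld}q_\al\psi_\al
\]
has degree at most $\max\{n,m\}$, and $f-P=\sum_\al(f-q_\al)\psi_\al$. Since $\nu\tau\ge c$, we have $0\le\psi_\al\le C\ld_{\al\beta}^{-\sigma}$ on $U_\beta$. By Lemma~\ref{chain} and \eqref{count},
\[
\|f-P\|^\theta_{L^p(U_\beta)}\le C(w_\beta^*)^\theta\sum_{\al\in\Ld}\ld_{\al\beta}^{-(\sigma-s_1)\theta}\le C(w^*_\beta)^\theta .
\]
Hence $\|f-P\|_p\le C\|w^*\|_{\ell^p(\Ld)}$, and \eqref{wstar} completes the proof.
\end{proof}

\section{Bernstein's inequality}\label{sec:bern}

We prove the Bernstein inequality directly for the modulus.

\begin{thm}\label{bern}
Let $0<t\le1$. If $0<p\le\infty$ and $f\in L^p(\Og)$, then
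\begin{equation}\label{bounded}
\og^r_\Og(f,t)_p\le C\|f\|_p .
\end{equation}
If $1\le p\le\infty$, $1\le k\le1/t$ and $P\in\Pi_k$, then
\begin{equation}\label{bernineq}
\og^r_\Og(P,t)_p\le C(kt)^r\|P\|_p .
\end{equation}
\end{thm}

The two parts of the modulus are treated separately.

\subsection{The tangential part}

Fix a domain $G$ of the cover. For $j\le d$ and $w\in\R^d$ with $\|w\|\le tb$, put
\[
G_w:=\{(x,y)\in G:\ x+w\in(-b,b)^d\},\qquad v(x,y):=\bv_j(x+w).
\]
The substitution $u=x+w$ and Fubini's theorem give
\begin{equation}\label{reduce}
\widetilde\og^r_G(f,t)_p\le C\sup_{j,w}\ \sup_{0<s\le t}\bigl\|\tr^r_{sv(\cdot)}(f,\Og,\cdot)\bigr\|_{L^p(G_w)}.
\end{equation}
For real $z$ and $a$, the map $\xi\mapsto\xi+zv(\xi)+ae_{d+1}$ translates $x$ and adds a function of $x$ to $y$. It is therefore injective and \emph{preserves Lebesgue measure}. Applying this to the $r+1$ terms of the difference in \eqref{reduce}, we get $\widetilde\og^r_G(f,t)_p\le C\|f\|_p$.

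The estimate for polynomials rests on the next lemma.

\begin{lem}\label{slide}
If $1\le p\le\infty$, $P\in\Pi_k$ and $z\in\mathbb C$, then
\[
\|P(\cdot+zv(\cdot))\|_{L^p(G_w)}\le e^{Ck(|z|+t)}\|P\|_p .
\]
\end{lem}

\begin{proof}
Write $\ell:=Lb$. For $(x,y)\in G_w$ and real $z$ with $|z|\le b$,
\[
|g(x+ze_j)-g(x)-z\,\partial_jg(x+w)|\le C|z|(|z|+t)\le Az^2+\ell t^2
\]
with a suitable constant $A$. Define
\[
T_{z,\zeta}(\xi):=\xi+zv(\xi)-(Az^2+\ell t^2+\zeta^2)e_{d+1}.
\]
Choose $c_0\in(0,b)$ with $(2A+1)c_0^2\le\ell$. For $z,\zeta\in[-c_0,c_0]$ and $\xi\in G_w$, the preceding estimate gives
\[
0\le\da(T_{z,\zeta}(\xi))\le\da(\xi)+2Az^2+2\ell t^2+\zeta^2<4\ell .
\]
So $T_{z,\zeta}$ maps $G_w$ into $G^*\subset\Og$. As it preserves measure,
\[
\|P\circ T_{z,\zeta}\|_{L^p(G_w)}\le\|P\|_p,\qquad z,\zeta\in[-c_0,c_0].
\]

Now $P\circ T_{z,\zeta}$ is a polynomial in $(z,\zeta)$, of degree at most $2k$ in each variable, with coefficients in the complex Banach space $L^p(G_w)$. Compose it with a linear functional of norm one, and apply (C) in each of the two variables. By the Hahn--Banach theorem,
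\[
\|P\circ T_{z,\zeta}\|_{L^p(G_w)}\le e^{2k(|z|+|\zeta|)/c_0}\|P\|_p,\qquad z,\zeta\in\mathbb C .
\]
Finally, take $\zeta$ with $\zeta^2=-Az^2-\ell t^2$. Then $T_{z,\zeta}(\xi)=\xi+zv(\xi)$ and $|\zeta|\le C(|z|+t)$.
\end{proof}

Let $kt\le1$. The $L^p(G_w)$-valued polynomial $z\mapsto\tr^r_{zv}P$ has a zero of order at least $r$ at the origin. By Lemma~\ref{slide}, its norm on the circle $|z|=1/k$ is at most $C\|P\|_p$. The maximum principle, applied to $z^{-r}\tr^r_{zv}P$, yields
\[
\|\tr^r_{sv}P\|_{L^p(G_w)}\le C(ks)^r\|P\|_p,\qquad0<s\le1/k .
\]
By \eqref{reduce}, $\widetilde\og^r_G(P,t)_p\le C(kt)^r\|P\|_p$.

\subsection{The coordinate part}

This is a standard argument in one variable (cf.\ \cite{DT}). By Fubini's theorem, it suffices to prove the two estimates on each maximal segment in $\Og$ parallel to $e_j$, with constants independent of the segment. After an affine change of variable, the segment is $[-1,1]$, the function $\vi_j$ is $\vi(x)=\sqrt{1-x^2}$, and $0<h\le t$. The difference with step $h\vi(x)$ vanishes outside the interval
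\[
X:=\{x\in(-1,1):\ rh\vi(x)\le1-x\}.
\]
For $0\le s\le rh$, the map $x\mapsto x+s\vi(x)$ sends $X$ into $[-1,1]$, and its derivative $1-sx/\vi(x)$ is at least $1/2$ on $X$. Hence
\begin{equation}\label{change}
\|f(\cdot+s\vi(\cdot))\|_{L^p(X)}\le2^{1/p}\|f\|_{L^p[-1,1]},\qquad0\le s\le rh .
\end{equation}
This completes the proof of \eqref{bounded}.

For $x'=x+s\vi(x)$ we have $\vi(x)^2-\vi(x')^2\le2s\vi(x)$, and so $\vi(x)\le\vi(x')+2rh$. Also,
\[
\tr^r_{h\vi(x)}P(x)=\vi(x)^r\int_{[0,h]^r}P^{(r)}\bigl(x+(s_1+\dots+s_r)\vi(x)\bigr)\,ds_1\cdots ds_r .
\]
Since $h\le t\le1/k$, Minkowski's inequality, \eqref{change} and (B) give
\[
\|\tr^r_{h\vi}P\|_{L^p(X)}\le Ch^r\|(\vi+h)^rP^{(r)}\|_{L^p[-1,1]}\le C(kt)^r\|P\|_{L^p[-1,1]}.
\]
This completes the proof of \eqref{bernineq}, and of Theorem~\ref{bern}.\qed

\section{Inverse inequality for $1\le p\le\infty$}\label{sec:inv}

\begin{proof}[Proof of Theorem~\ref{inverse}]
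We use Bernstein's dyadic argument. Let $P_k\in\Pi_k$ be a best approximant to $f$ in $L^p(\Og)$, and let $2^l\le n<2^{l+1}$. Write
\[
f=P_0+\sum_{i=0}^l\bigl(P_{2^i}-P_{\lfloor2^{i-1}\rfloor}\bigr)+(f-P_{2^l}).
\]
The modulus is subadditive and vanishes on constants. Apply \eqref{bernineq} to the terms of the sum and \eqref{bounded} to the last term. Since $E_j(f)_p$ is nonincreasing in $j$,
\[
\og^r_\Og(f,1/n)_p\le\frac C{n^r}\sum_{i=0}^l2^{ir}E_{\lfloor2^{i-1}\rfloor}(f)_p+CE_{2^l}(f)_p\le\frac C{n^r}\sum_{j=0}^n(j+1)^{r-1}E_j(f)_p .\qedhere
\]
\end{proof}

\begin{rem}
We have followed the definition in \cite{DP19}. In \cite{DP22} the coordinate part of the modulus uses symmetric differences. Both theorems hold for that version as well, with two changes in the proofs. In \eqref{steps} and \eqref{subst}, let $\xi$ be the midpoint of the segment; the inequality $h\le\da(\xi)$ then becomes $h\le2\da(\xi)$. In the coordinate part of Section~\ref{sec:bern}, take $X=\{x\in(-1,1):rh\vi(x)/2\le1-|x|\}$ and $|s|\le rh/2$, and integrate over $[-h/2,h/2]^r$.
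\end{rem}

\end{document}
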